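\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\usepackage{fullpage}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{conjecture}[equation]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\divi}{div}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Spec}{Spec}
\renewcommand{\AA}{\mathbb{A}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\m}{\mathfrak{m}}

\begin{document}

\title{Approximating rational points on toric varieties via convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

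\begin{abstract}
McKinnon and Satriano proved that a canonically bounded rational point of a $\QQ$-factorial terminal split toric variety is approximated at least as well along some rational curve as by any Zariski dense sequence. We give a short proof of their theorem, in which the Minimal Model Program is replaced by elementary convexity. The proof also shows that for points outside the open torus, neither canonical boundedness nor any condition on singularities is needed.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
\label{sec:intro}

The classical theorems of Dirichlet, Liouville, and Roth compare the distance from a fraction to a given real number with the size of its denominator. McKinnon and Roth \cite{MR15} made the same comparison on a projective variety $X$ over a number field $k$, using a $v$-adic distance and the height attached to a divisor $D$. A sequence $\{x_i\}$ of rational points converging to $P$ then has an \emph{approximation constant} $\alpha_{P,\{x_i\}}(D)$, recalled in Section \ref{sec:alpha}, which is small when the approximation is good. One writes $\alpha_P(D)$ for the infimum over all sequences, and $\alpha_{P,C}(D)$ for the infimum over sequences on a curve $C$. McKinnon predicted that curves account for the best approximations.

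\begin{conjecture}[{\cite[Conjecture 2.7]{McK}}]
\label{conj:curve}
If $D$ is ample and $P\in X(k)$ lies on a rational curve defined over $k$, then $\alpha_P(D)=\alpha_{P,C}(D)$ for some curve $C\subseteq X$.
\end{conjecture}

Huang \cite{Hu} proved this for points in the open torus of a smooth projective split toric variety with simplicial pseudo-effective cone. To treat general split toric varieties, McKinnon and Satriano \cite{MS} introduced the following hypothesis. It is a consequence of Vojta's Main Conjecture when $X$ is smooth and $-K_X$ is big \cite[Proposition 0.1]{MSerr}, and so in particular when $X$ is smooth and toric.

\begin{definition}
\label{def:bounded}
Suppose $K_X$ is $\QQ$-Cartier. Then $X$ is \emph{canonically bounded at} $P\in X(k)$ if every Zariski dense sequence $\{x_i\}$ converging to $P$ has $\alpha_{P,\{x_i\}}(-K_X)\geq\dim X$.
\end{definition}

A \emph{terminal resolution} of a split toric variety $X$ is a proper birational toric $k$-morphism $\widetilde X\to X$ whose source is projective, $\QQ$-factorial, and terminal. Our purpose is to give a short proof of the main theorem of \cite{MS}.

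\begin{theorem}[{\cite[Theorem 1.5]{MS}}]
\label{thm:main}
Let $P$ be a rational point of a split toric variety $X$ over a number field $k$. Assume there is a terminal resolution $f\colon\widetilde X\to X$ such that $f$ is an isomorphism at $P$ and $\widetilde X$ is canonically bounded at $f^{-1}(P)$. Let $D$ be a nef $\QQ$-Cartier divisor on $X$. Then $P$ lies on an irreducible rational curve $C$, unibranch at $P$, such that every Zariski dense sequence $\{x_i\}$ converging to $P$ satisfies
\[
\alpha_{P,C}(D)\leq\alpha_{P,\{x_i\}}(D).
\]
\end{theorem}

The proof in \cite{MS} runs the Minimal Model Program (MMP) until $P$ enters an exceptional locus. It finds a curve in a fiber of the last contraction by means of covers of fake weighted projective spaces and inductions on their boundary strata, and then carries the curve back through the divisorial contractions and flips. The later extensions to horospherical varieties by Monahan and Satriano \cite{MoS}, and to split surfaces by Lehmann, McKinnon, and Satriano \cite{LMS}, also proceed through the MMP.

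We instead stay on one variety, and write down both the curve and an effective divisor which shows that no dense sequence does better. Throughout, a \emph{rational curve} is a curve birational to $\PP^1$ over $k$. An effective $\QQ$-Cartier $\QQ$-divisor $E$ \emph{has order at least $\mu$ at $P$} if, for some sufficiently divisible $q>0$, a local equation of $qE$ lies in $\m_P^{q\mu}$. Here $P$ may be a singular point.

\begin{theorem}
\label{thm:geometric}
Let $X$ be a projective split toric variety of dimension $n\geq1$ with torus $T$, let $P\in X(k)$, and let $D$ be a nef $\QQ$-Cartier $\QQ$-divisor. If $P\in T$, assume that $X$ has canonical (for example, terminal) singularities. Then there are a rational curve $C$ through $P$ and smooth at $P$, rational numbers $s,\mu\geq0$, and an effective $\QQ$-divisor $E\sim_\QQ D+sK_X$ of order at least $\mu$ at $P$, such that
\[
D\cdot C\leq sn+\mu.
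\]
If $P\notin T$, one can take $s=0$.
\end{theorem}

Theorem \ref{thm:main} follows because $\alpha_{P,C}(D)$ is the left side of this inequality, while the approximation constant of a dense sequence is at least the right side: canonical boundedness contributes $sn$ and Liouville's inequality contributes $\mu$.

\begin{remark}
\label{rmk:stronger}
The proof gives somewhat more than Theorem \ref{thm:main}. The curve is smooth at $P$, and $\widetilde X$ need only be projective with canonical singularities. Moreover, if $P\notin T$, the conclusion holds \emph{unconditionally} on every projective split toric variety.
\end{remark}

\begin{remark}
\label{rmk:credit}
Several ingredients come from earlier work. Lemma \ref{l:lower} combines the Liouville inequality of \cite{MR16} with the use of an effective adjoint divisor in \cite[Section 3]{LMS}. Lemma \ref{l:normalize} is a basic observation of polyhedral adjunction theory \cite{DHNP}, and our use of canonical singularities is like that in \cite{Pa}; it replaces the appeal to Kasprzyk's terminality criterion in \cite[Corollary 6.4]{MS}. The choice of a largest weight and the pigeonhole argument in Lemma \ref{l:width} are adapted from \cite[Lemmas 6.3 and 6.6]{MS}, and inequality \eqref{eq:rays} plays the role of \cite[Lemma 5.1]{MS}. None of these results is assumed below. We use only standard facts about heights and toric varieties, and the value of $\alpha$ on a rational curve.
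\end{remark}

\section{Two estimates for the approximation constant $\alpha_P$}
\label{sec:alpha}

Fix a number field $k$ and a place $v$. Absolute values are normalized to satisfy the product formula, and $h_D$ is the corresponding logarithmic height. Let $X$ be a complete variety over $k$, let $P\in X(k)$, and put $\delta(x)=-\log\dist_v(P,x)$. All we need to know about the distance is its local form \cite[Section 2]{MR15}: if $z_1,\dots,z_\ell$ generate $\m_P$, then in a $v$-adic neighbourhood of $P$,
\begin{equation}
\label{eq:dist}
\delta(x)=-\log\max_j|z_j(x)|_v+O(1).
\end{equation}

\begin{definition}
Let $D$ be $\QQ$-Cartier, and let $\{x_i\}$ be a sequence of distinct points of $X(k)$ converging $v$-adically to $P$. Then $\alpha_{P,\{x_i\}}(D)$ is the infimum of those $\gamma\in\RR$ for which $h_D(x_i)-\gamma\delta(x_i)$ is bounded above. Equivalently, since $\delta(x_i)\to\infty$,
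\[
\alpha_{P,\{x_i\}}(D)=\limsup_{i\to\infty}\frac{h_D(x_i)}{\delta(x_i)}.
\]
\end{definition}

If $D$ is nef and $P$ is a smooth point of a rational curve $C$, then
\begin{equation}
\label{eq:curve}
\alpha_{P,C}(D)=D\cdot C.
\end{equation}
For $D\cdot C>0$ this is a special case of \cite[Theorem 2.16]{MR15}, and for $D\cdot C=0$ it holds because $h_D$ is bounded on $C(k)$. Our second estimate concerns dense sequences.

\begin{lemma}
\label{l:lower}
Let $X$ be normal and projective of dimension $n$, let $s,\mu\geq0$ be rational, and let $E\sim_\QQ D+sK_X$ be effective of order at least $\mu$ at $P$. If $s>0$, assume that $X$ is canonically bounded at $P$. Then every Zariski dense sequence $\{x_i\}$ converging to $P$ satisfies $\alpha_{P,\{x_i\}}(D)\geq sn+\mu$.
\end{lemma}

\begin{proof}
Discard the terms lying in $\Supp E$. The sequence remains Zariski dense, and its approximation constant does not increase. Let $g\in\m_P^{q\mu}$ be a local equation of $qE$. Off $\Supp E$, the height $h_{qE}$ is a sum of local heights, and since $qE$ is effective, the sum over the places other than $v$ is bounded below \cite[Chapter 10]{La}. The local height at $v$ is $-\log|g|_v+O(1)$ near $P$. So by \eqref{eq:dist},
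\[
q\,h_E(x_i)\geq-\log|g(x_i)|_v-O(1)\geq q\mu\,\delta(x_i)-O(1).
\]
Therefore $h_D(x_i)\geq s\,h_{-K_X}(x_i)+\mu\,\delta(x_i)-O(1)$, where the first term on the right is omitted if $s=0$. Divide by $\delta(x_i)$ and take the $\limsup$.
\end{proof}

\section{Reduction of Theorem \ref{thm:main} to Theorem \ref{thm:geometric}}
\label{sec:reduction}

\begin{proof}[Proof of Theorem \ref{thm:main}, given Theorem \ref{thm:geometric}]
A sequence converging to $P$ eventually lies in the open set over which $f$ is an isomorphism. Lifting it to $\widetilde X$ and replacing $D$ by $f^*D$ preserves Zariski density, and changes $h_D$ and $\delta$ only by bounded amounts. Also, $f$ takes a rational curve smooth at $f^{-1}(P)$ to one smooth at $P$. So we may assume $X=\widetilde X$. With $C$, $s$, and $\mu$ as in Theorem \ref{thm:geometric}, equation \eqref{eq:curve} and Lemma \ref{l:lower} give
\[
\alpha_{P,C}(D)=D\cdot C\leq sn+\mu\leq\alpha_{P,\{x_i\}}(D)
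\]
for every Zariski dense sequence converging to $P$.
\end{proof}

The same chain of inequalities proves the assertions of Remark \ref{rmk:stronger}.

It remains to prove Theorem \ref{thm:geometric}. We use the notation of \cite{CLS}. Thus $N$ and $M$ are the cocharacter and character lattices of $T$, and a cone $\sigma$ of the fan has an affine chart $U_\sigma$, an orbit $O(\sigma)$, and an orbit closure $V(\sigma)$. A ray $\rho$ has primitive generator $u_\rho$ and divisor $D_\rho$, and $K_X=-\sum_\rho D_\rho$. Since $X$ is split, all of these are defined over $k$.

\section{Boundary case: $P$ is not in the torus}
\label{sec:boundary}

In this section we take for $C$ a curve leaving the orbit of $P$ transversally.

\begin{proof}[Proof of Theorem \ref{thm:geometric} when $P\notin T$]
After scaling, we may assume that $D$ is Cartier. We have $P\in O(\sigma)$ for some cone $\sigma\neq0$; let $\tau$ be any facet of $\sigma$. Then $\sigma^\vee\cap\tau^\perp$ is a half-space of $\tau^\perp$ bounded by $\sigma^\perp$, so for some $m\in M$,
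\[
S:=\sigma^\vee\cap\tau^\perp\cap M=\ZZ_{\geq0}\,m\oplus(\sigma^\perp\cap M).
\]
The function $z=\chi^m$ is regular on $U_\sigma$ and vanishes at $P$. It is the first coordinate of
\[
V(\tau)\cap U_\sigma=\Spec k[S]\simeq\AA^1\times O(\sigma).
\]
Let $C\subseteq V(\tau)$ be the closure of $\AA^1\times\{P\}$. This is a rational curve, smooth at $P$, with a single point $Q$ outside $U_\sigma$.

As $D$ is nef, it is basepoint free, and its space of sections is spanned by $T$-eigenvectors \cite[Theorem 6.3.12 and Proposition 4.3.3]{CLS}. Hence some effective $T$-invariant divisor $E\sim D$ misses $Q$. Then $E$ also misses the orbit $O(\tau)$, whose closure contains $Q$. On $U_\sigma$, the divisor $E$ is cut out by a character \cite[Proposition 4.2.2]{CLS}. This character is regular on $U_\sigma$ and nonzero on $O(\tau)$, so its exponent lies in $S$. It is therefore a unit times $z^\mu$ for some integer $\mu\geq0$. Thus $E$ has order at least $\mu$ at $P$, and since $E$ misses $Q$, we have $D\cdot C=E\cdot C=\mu$. The theorem holds with $s=0$.
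\end{proof}

\section{Results on lattice width}
\label{sec:width}

From here through Section \ref{sec:interior}, $X$ has canonical singularities. We may assume $D=\sum_\rho d_\rho D_\rho$. Let $\psi\colon N_\RR\to\RR$ be the function that is linear on each cone and has $\psi(u_\rho)=d_\rho$; it is the negative of the support function in \cite{CLS}. Since $D$ is nef, $\psi$ is convex \cite[Theorems 6.1.7 and 6.3.12]{CLS}, that is,
\[
\psi\Big(\sum c_iu_i\Big)\leq\sum c_i\psi(u_i)\qquad\text{for all }u_i\in N_\RR\text{ and }c_i\geq0.
\]
Define
\[
w=\min_{0\neq u\in N}\big(\psi(u)+\psi(-u)\big).
\]
This is the lattice width of the polytope of $D$. If $qD$ is Cartier, the numbers being minimized lie in $\frac1q\ZZ_{\geq0}$. So the minimum is attained, and by homogeneity it is attained at a primitive vector. Adding $\divi(\chi^m)$ to $D$, for $m\in M_\QQ$, adds a linear function to $\psi$ and does not change $w$. We use this freedom to normalize $D$.

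\begin{lemma}
\label{l:normalize}
After adding some $\divi(\chi^m)$ to $D$, the number $a=\min_\rho d_\rho$ is non-negative, and there are affinely independent ray generators $u_0,\dots,u_r$ and real numbers $\lambda_i>0$ with
\[
\psi(u_0)=\dots=\psi(u_r)=a,\qquad\sum\lambda_i=1,\qquad\sum\lambda_iu_i=0.
\]
\end{lemma}

\begin{proof}
Choose $m$ to maximize $\min_\rho(d_\rho+\langle m,u_\rho\rangle)$. This is a rational linear program, bounded because the fan is complete, so it has a solution in $M_\QQ$. Replace $D$ by $D+\divi(\chi^m)$. Then $0$ lies in the convex hull of $\{u_\rho\mid d_\rho=a\}$: otherwise some linear form is positive on this set, and adding a small multiple of it increases the minimum. Carath\'eodory's theorem now gives the $u_i$ and $\lambda_i$. Finally, $0=\psi(0)\leq\sum\lambda_i\psi(u_i)=a$.
\end{proof}

We keep this normalization from now on. Because $X$ has canonical singularities, a nonzero lattice point $u$ of a cone $\sigma$ can be written $u=\sum_{\rho\subseteq\sigma}c_\rho u_\rho$ with $c_\rho\geq0$ and $\sum c_\rho\geq1$ \cite[Proposition 11.4.12]{CLS}. As $\psi$ is linear on $\sigma$, we obtain
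\begin{equation}
\label{eq:canonical}
\psi(u)\geq a\qquad\text{for all }0\neq u\in N.
\end{equation}
The next lemma says that $w\leq na$ unless the $u_i$ are the ray generators of a fan for $\PP^n$.

\begin{lemma}
\label{l:width}
We have $w\leq(n+1)a$. If $w>na$, then $r=n$, $\sum u_i=0$, and $u_0,\dots,u_n$ generate $N$.
\end{lemma}

\begin{proof}
Say $\lambda_0$ is the largest of the $\lambda_i$. Since $-u_0=\sum_{i\geq1}(\lambda_i/\lambda_0)u_i$, convexity gives
\[
w\leq\psi(u_0)+\psi(-u_0)\leq a/\lambda_0\leq(r+1)a\leq(n+1)a.
\]
Suppose $w>na$. Then $a>0$, $r=n$, and $1/\lambda_0>n$. The lattice point $\sum u_i$ equals $\sum(1-\lambda_i/\lambda_0)u_i$, so
\[
\psi\Big(\sum u_i\Big)\leq(n+1-1/\lambda_0)\,a<a.
\]
By \eqref{eq:canonical}, $\sum u_i=0$.

The $u_i$ span $N_\RR$, being $n+1$ affinely independent points. Suppose that some $u=\sum c_iu_i\in N$, with $c_i\in\RR$, is not in $\sum\ZZ u_i$. The images of $c_0,\dots,c_n$ in the circle $\RR/\ZZ$ leave a gap of length at least $\frac1{n+1}$. Adding one real number to all the $c_i$ does not change $u$, and changing the $c_i$ by integers keeps $u$ in $N\smallsetminus\sum\ZZ u_i$. So we may assume $0\leq c_i\leq\frac n{n+1}$ for all $i$. Then $u\neq0$ and $-u=\sum(\frac n{n+1}-c_i)u_i$, whence
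\[
w\leq\psi(u)+\psi(-u)\leq a\sum c_i+a\sum\Big(\frac n{n+1}-c_i\Big)=na,
\]
a contradiction.
\end{proof}

\section{Interior case: $P$ is in the torus}
\label{sec:interior}

We now complete the proof of Theorem \ref{thm:geometric}, and with it that of Theorem \ref{thm:main}. The curve is a translate of a $1$-parameter subgroup of least degree.

\begin{proof}[Proof of Theorem \ref{thm:geometric} when $P\in T$]
Choose a primitive $u\in N$ with $\psi(u)+\psi(-u)=w$. The map $t\mapsto t^u\cdot P$ is a closed embedding $\GG_m\to T$, so the closure $C$ of its image is a rational curve smooth at $P$. Under the extended map $\PP^1\to X$, the divisor $D$ pulls back to $\psi(u)[0]+\psi(-u)[\infty]$. Thus $D\cdot C=w$.

If $w\leq na$, we are done: take $s=a$, $\mu=0$, and $E=D+aK_X=\sum(d_\rho-a)D_\rho$.

Suppose then that $w>na$, and put $s=(n+1)a-w$. By Lemma \ref{l:width}, we have $0\leq s<a$ and $N=\ZZ^{n+1}/\ZZ(1,\dots,1)$, where $u_0,\dots,u_n$ are the images of the standard basis vectors. Given a ray $\rho$, write $u_\rho=\sum b_iu_i$ with $b_i\in\ZZ$ and $\min b_i=0$, and put $B_\rho=\sum b_i$. We claim that
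\begin{equation}
\label{eq:rays}
d_\rho\geq s+(a-s)B_\rho.
\end{equation}
If $u_\rho$ is one of the $u_i$, both sides equal $a$. Otherwise, since $u_\rho$ is primitive, at least two of the $b_i$ are nonzero, so $b:=\max b_i\leq B_\rho-1$. Choose $j$ with $b_j=0$. Then $-bu_j=u_\rho+\sum_{i\neq j}(b-b_i)u_i$, and convexity gives
\[
bw\leq\psi(bu_j)+\psi(-bu_j)\leq ba+d_\rho+(nb-B_\rho)a.
\]
That is, $d_\rho\geq aB_\rho-sb\geq aB_\rho-s(B_\rho-1)$, which proves \eqref{eq:rays}.

Our description of $N$ identifies $T$ with the torus of $\PP^n$, with homogeneous coordinates $y_0,\dots,y_n$. In the notation above, a Laurent monomial $\prod y_i^{e_i}$ of degree zero has order $\sum e_ib_i$ along $D_\rho$. Write $P=[p_0:\dots:p_n]$ and set
\[
g=\frac{(p_0y_1-p_1y_0)^{n+1}}{y_0y_1\cdots y_n},\qquad E=D+sK_X+(a-s)\divi(g).
\]
Every monomial of $g$ has all $e_i\geq-1$, so $g$ has order at least $-B_\rho$ along $D_\rho$. By \eqref{eq:rays}, each $D_\rho$ therefore has non-negative coefficient in $E$. On $T$ we have $E=(a-s)\divi(g)$, where $g$ is regular and lies in $\m_P^{n+1}$. Hence $E$ is effective and has order at least $\mu=(n+1)(a-s)$ at $P$. Finally,
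\[
sn+\mu=(n+1)a-s=w=D\cdot C.\qedhere
\]
\end{proof}

\section{Curves of best approximation on surfaces}
\label{sec:surfaces}

As in \cite{MS}, the curve we construct is not claimed to compute $\alpha_P(D)$, but on a surface its existence implies that some curve does. We include the deduction, which recovers \cite[Theorem 1.4]{MS} and makes it unconditional on the boundary.

\begin{corollary}
Let $X$ be a projective split toric surface, $P\in X(k)$, and $D$ a nef $\QQ$-Cartier divisor. If $P\in T$, assume that the minimal resolution of $X$ is canonically bounded at $P$. Then $\alpha_P(D)=\alpha_{P,C'}(D)$ for some curve $C'\subseteq X$.
\end{corollary}

\begin{proof}
Let $C$ be the curve given by Theorem \ref{thm:main} if $P\in T$, and by Remark \ref{rmk:stronger} otherwise. We may assume $\alpha_P(D)<\gamma<\alpha_{P,C}(D)$ for some $\gamma$. For $j\geq1$, let $S_j$ be the set of $x\in X(k)\smallsetminus\{P\}$ with $\delta(x)\geq j$ and $h_D(x)\leq\gamma\delta(x)$. Enumerate the curves of $X$ defined over $k$. If every $S_j$ were Zariski dense, we could choose distinct points $x_j\in S_j$ with $x_j$ off the first $j$ curves. This would be a dense sequence with approximation constant at most $\gamma$, contrary to the choice of $C$.

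So some $S_j$ is contained in a finite union of curves. A sequence with approximation constant less than $\gamma$ eventually lies in $S_j$, and hence has a subsequence on one of them. Thus $\alpha_P(D)$ is the minimum of $\alpha_{P,C'}(D)$ over these finitely many curves $C'$.
\end{proof}

\end{document}
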